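\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,array,booktabs}
\usepackage[margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\title{Weighted configurations and compactifications of locally symmetric varieties for arbitrary lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X_\mu$ be the GIT quotient of $n\ge9$ ordered points on $\PP^1$ with arbitrary weights.
Nakano and Matsukawa proved that $X_\mu$ is not the Baily--Borel compactification of an arithmetic ball quotient.
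We remove the restrictions on the lattice and on the domain.
No Zariski open subset of $X_\mu$ is a quotient of the ball by a lattice, arithmetic or not.
Moreover, $X_\mu$ is the Baily--Borel compactification of a quotient of some bounded symmetric domain by some lattice if and only if it is a projective space or a product of projective lines.
Both statements fail for $n=8$.
\end{abstract}

\section{Introduction}
Fix $n\ge9$ and put $d=n-3$. For rational numbers
\begin{equation}\label{weights}
 0<\mu_i<1,\qquad \mu_1+\dots+\mu_n=2,
\end{equation}
let $X_\mu$ be the GIT quotient of $(\PP^1)^n$ by $\mathrm{SL}(2,\CC)$ with weights $\mu$.
For a bounded symmetric domain $\cD$ and a lattice $\Gamma\subset\operatorname{Aut}(\cD)$, write $(\cD/\Gamma)^{\mathrm{BB}}$ for the Baily--Borel compactification \cite{BB}.
For a nonarithmetic lattice acting on the ball $\BB^d$, this means the compactification by finitely many cusps, on which the automorphic class is again ample \cite{Mok}.
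For a reducible lattice it is a finite quotient of a product of such compactifications.

\begin{theorem}\label{main-ball}
Let $n\ge9$, let $\mu$ satisfy~\eqref{weights}, and let $\Gamma\subset\mathrm{PU}(1,d)$ be any lattice.
Then the variety $\BB^d/\Gamma$ is not isomorphic to a Zariski open subset of $X_\mu$.
In particular, $X_\mu\not\simeq(\BB^d/\Gamma)^{\mathrm{BB}}$.
\end{theorem}

\begin{theorem}\label{main-all}
Let $n\ge9$ and let $\mu$ satisfy~\eqref{weights}. The following are equivalent.
\begin{enumerate}
\item $X_\mu\simeq(\cD/\Gamma)^{\mathrm{BB}}$ for some bounded symmetric domain $\cD$ and some lattice $\Gamma\subset\operatorname{Aut}(\cD)$.
\item $X_\mu\simeq\PP^d$ or $X_\mu\simeq(\PP^1)^d$.
\end{enumerate}
If $n\ge10$, every lattice as in \textup{(1)} is reducible.
\end{theorem}

Torsion in $\Gamma$ and strictly semistable configurations are allowed.
Both varieties in Theorem~\ref{main-all} occur: take one weight close to $1$, or three weights close to $2/3$.
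Thus Theorem~\ref{main-ball} shows that, for $d\ge6$, no ball quotient of finite volume is Zariski open in $\PP^d$.
Neither theorem extends to $n=8$, because of the Deligne--Mostow lattice for eight equal weights \cite{DM}.
Nonarithmetic lattices do occur for fewer points, for example for $\mu=(3,3,3,3,5,7)/12$.

Nakano and Matsukawa \cite[Theorem 1.1]{NM} proved the last assertion of Theorem~\ref{main-ball} for arithmetic $\Gamma$, answering a question of Hulek--Kond\=o--Maeda \cite{HKM}.
They treat seven equal weights, again for arithmetic lattices, in \cite{NM7}.
For ball quotient structures on $\PP^2$, see Tan \cite{Tan}.
For domains of type IV, Vinberg and Schwarzman \cite{VS} showed that a cusp of dimension zero can be a smooth point only if $d\le10$, and Wang and Williams \cite{WW} realized projective spaces of small dimension as orthogonal modular varieties.
We do not classify the weights for $n\le8$, and we do not decide whether the last assertion of Theorem~\ref{main-all} holds for $n=9$.

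The framework for Theorem~\ref{main-ball} is that of \cite{NM}.
The point stabilizers are reflection groups.
Their invariants describe the tangent bundle along the images of fixed balls, and this description is compared with the one given by the marked points.
In \cite{NM}, arithmeticity is used to bound the denominators of the automorphic class and to produce cusps on fixed balls.
We avoid it by two changes.
First, we treat the infinite families of reflection groups on general curves in fixed balls of dimension two.
These curves miss the cusps, so the large finite enumerations of \cite{NM} are not needed.
Second, we bound the automorphic class from below on rational curves through points with a large stabilizer, using the order to which conormal forms vanish there.
Cusps then enter for six groups only.
From \cite{NM} we quote facts about GIT quotients, Chern classes and germs of cusps, none of which involves arithmeticity.
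We do not use its main theorem.
For domains of type IV the argument is different: brackets give automorphic forms of weight two, which is at most the singular weight.

\begin{center}\small
\begin{tabular}{@{}lp{.72\linewidth}@{}}
\toprule
Sections & Content\\
\midrule
\ref{s:curves}, \ref{s:strata} & Bounds for degrees; there is an irreducible stabilizer of rank $d-1$.\\
\ref{s:classical} & Imprimitive groups and type $A$, for all $n\ge9$.\\
\ref{s:eisenstein} & $G_{33}$ and $G_{34}$, for $n=9,10$.\\
\ref{s:weyl} & $D_5,E_6,E_7,E_8$, for $n=9,10,11,12$.\\
\ref{s:domains} & Open subsets, domains of type IV, and reducible lattices.\\
\bottomrule
\end{tabular}
\end{center}

\section{Curves in GIT quotients and degrees of the automorphic line bundle}\label{s:curves}

Put $N=d+1$ and $\mu(I)=\sum_{i\in I}\mu_i$.

\subsection{Curve classes and quotients of the tangent bundle}

We recall the following from \cite[Lemma 2.1 and Propositions 2.2, 2.3, 2.8]{NM}.
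The singularities of $X_\mu$ are isolated cones over products of two projective spaces.
A small perturbation $\nu$ of $\mu$ gives a small resolution $\pi:W=X_\nu\to X_\mu$.
A set $I$ of labels is \emph{short} if $\nu(I)<1$ and \emph{long} otherwise.
A pair is short exactly when $\mu(I)<1$.
For short $I$, the locus $Z_I\subset W$ where the points labeled by $I$ coincide is smooth of codimension $|I|-1$.
The map $\pi$ contracts the loci $Z_I$ with $\mu(I)=1$ and nothing else.
These have $|I|\ge n/2$, hence dimension at most $(d-1)/2$.

Let $M_i$ be the tangent line at the $i$th point, regarded as a line bundle on $W$.
The degrees $m_i$ of the $M_i$ determine the numerical class of a curve.
The $M_i$ with $i\in I$ restrict to one bundle $M$ on $Z_I$, and $N_{Z_I/W}=M^{\oplus(|I|-1)}$.
We use two kinds of rational curves.
\begin{itemize}
\item If all pairs containing $j$ are short, moving the $j$th point gives a curve $\gamma_j$ with trivial normal bundle.
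It has $m_j=2$ and $m_i=0$ for $i\ne j$.
\item Let $U_I\subset Z_I$ be the open set where no other point meets the points of $I$.
Placing $I$ at infinity makes $U_I$ an open subset of $\PP^{d+1-|I|}$, with $M=\cO(-1)$.
If all pairs outside $I$ are short, its complement has codimension at least two, and $\beta_I$ denotes a line in $U_I$.
It has $m_i=-1$ on $I$ and $m_i=1$ elsewhere.
\end{itemize}
If $\beta_I$ exists and $I\cup\{j\}$ is short, then $\beta_I\equiv\beta_{I\cup\{j\}}+\gamma_j$.
If $I$ is a maximal short set, then $Z_I=\PP^{d+1-|I|}$.

\begin{proposition}[\cite{NM}]\label{git}
Let $f:C\to W$ be a nonconstant map from a smooth projective curve, and put $a=-K_W\cdot f_*C$.
The $m_i$ are congruent modulo $2$, and $a=\sum m_i$.
Put $I=\{i:m_i<0\}$ and $\ell=|I|$.
If $\ell\ge1$, the general point of $f(C)$ lies in $U_I$, and we write $\deg M=-e$.
If $\ell=0$, put $e=0$. Then
\begin{equation}\label{class}
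 f_*C\equiv e\beta_I+\sum_{j\notin I}\delta_j\gamma_j,\qquad
 a=(n-2\ell)e+2\delta,\qquad \delta=\sum\delta_j .
\end{equation}
Here $\delta_j\ge0$, the $\delta_j$ are integers if $\ell\ge1$, and every curve with positive coefficient exists.
Put $F=f^*T_W$ if $\ell\le1$.
If $\ell\ge2$, put $F=f^*T_{Z_I}$; then $f^*T_W=F\oplus M^{\oplus(\ell-1)}$.
In all cases $F$ is a quotient of a sum of line bundles of degrees at least $e$.
\end{proposition}

Suppose that $f^*T_W\to\cQ$ is generically surjective, that $\cQ$ has rank $k$, and that the restriction to $F$ has generic rank $k'$.
A nonzero maximal minor gives
\begin{equation}\label{minor}
 \deg\cQ\ge(2k'-k)e .
\end{equation}

\subsection{Stabilizers and strata}

Until the end of Section~\ref{s:weyl}, we assume that $X_\mu\simeq(\BB^d/\Gamma)^{\mathrm{BB}}$ for a lattice $\Gamma$, and we put $X^\circ=\BB^d/\Gamma$.
The singular points of $X_\mu$ have small resolutions, so they are not quotient singularities.
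Hence $X^\circ$ is smooth and is an open subset of $W$.
By the Chevalley--Shephard--Todd theorem, the stabilizer in $\Gamma$ of every point of the ball is a reflection group.
We call these groups \emph{stabilizers}.
Their parabolic subgroups, in particular their irreducible factors, are again stabilizers.
For degrees and parabolic subgroups we refer to \cite{LT} and \cite[Appendix C]{OT}.
We write $A_2A_1$ for $A_2\times A_1$.

Let $Y\to X^\circ$ be the cover given by a neat normal subgroup of finite index.
Let $\cL$ be the tautological line bundle, so that $K_Y=\cL^N$ up to torsion.
Its rational class $L$ is ample on $X_\mu$ and nef on $W$.
We put
\[
 t=L\cdot f_*C,\qquad \lambda_I=L\cdot\beta_I .
\]

Let $T$ be a stabilizer of rank $r$, with basic invariants $f_1,\dots,f_r$ of degrees $d_1\le\dots\le d_r$.
Put $D_T=\sum d_j$ and $N_T=D_T-r$.
The ball fixed by $T$ has a smooth image $Y_T$ in $Y$.
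The closure $Z_T\subset W$ of its image in $X^\circ$ is the \emph{stratum} of $T$.
The normal bundle of the fixed ball in $\BB^d/T$ descends to a bundle $\bigoplus_k\cE_k$ on $Y_T$, where $\cE_k^*$ has the local frame $\{df_j:d_j=k\}$.
The normalizer of $T$ acts unitarily on the span of the roots.
Thus $\cE_k$ is the tensor product of $\cL^{-k}$ and a unitary flat bundle, and it is semistable on every complete curve.

For a curve in $Z_T$ we compute on a normalized component of its inverse image in $Y_T$, and we divide all degrees by the degree of this Galois cover.
Accordingly, a section has \emph{order at least $\rho$} at a point $p$ of the curve if it is $O(|x|^\rho)$ for a local coordinate $x$ at $p$.

\subsection{Lower bounds on rational curves}

The first bound is \cite[Lemma 3.9]{NM}; we include a short proof.

\begin{lemma}\label{coordinate}
We have $L\cdot\gamma_j\ge(d-2)/(2N)\ge2/7$. Consequently,
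\begin{equation}\label{seven}
 2\delta\le7(t-e\lambda_I)
\end{equation}
for every curve.
If $|I|=1$ and $W\ne\PP^d$, then $\lambda_I\ge2/7$.
\end{lemma}
\begin{proof}
A general $\gamma_j$ lies in $X^\circ$ and meets the reduced branch divisor $B$ transversely, say in $b$ points.
A section of $T_W(-\log B)|_{\gamma_j}$ lifts to a section of the negative bundle $T_Y$ along a complete curve, so it is zero.
Riemann--Roch gives $d+2-b\le0$.
The formula for the canonical class gives $NL\cdot\gamma_j\ge-2+b/2$.
The other assertions follow from the decompositions of $f_*C$ and $\beta_I$.
\end{proof}

The next lemma refines the curvature argument of \cite[Lemma 3.10]{NM}.

\begin{lemma}\label{conormal}
Let $c\subset X^\circ$ be a smooth complete curve whose general point has stabilizer $T'$.
Let $p\in c$, and let $\omega:A\to N^*_{c/W}$ be a homomorphism from a line bundle.
\begin{enumerate}
\item If the pullback of $\omega$ to $Y_{T'}$ is nonzero and has order at least $\rho$ at $p$, then $L\cdot c\ge\deg A+\rho$.
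\item If this pullback is zero, then $\omega$ has components in the $\cE_k^*$.
If the component in $\cE_k^*$ is nonzero and has order at least $\rho$ at $p$, then $kL\cdot c\ge\deg A+\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bundle $T_{Y_{T'}}\otimes\cL$ is the Hodge bundle that receives the Higgs field from $\cL$.
By Griffiths's formula \cite[Section 7]{Schmid}, its curvature in a direction $v$ is nonnegative on vectors orthogonal to $v\otimes\cL$.
In (1), $\omega$ defines a quotient line bundle of degree at most $L\cdot c-\deg A-\rho$.
The kernel contains the tangent direction of the curve, and curvature increases in quotients.
Hence this degree is nonnegative.
Assertion (2) follows from the semistability of $\cE_k$.
\end{proof}

\begin{lemma}\label{lines}
Let $|I|=\ell\ge2$.
Suppose that $\beta_I$ exists, that $Z_I$ meets $X^\circ$, and that $\dim Z_I\ge2$.
Let $T'$ be the stabilizer of a general point of $Z_I$, so that $Z_I$ is a stratum exactly when $T'$ has rank $\ell-1$.
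\begin{enumerate}
\item If $Z_I$ is not a stratum, then $\lambda_I\ge1$.
If it is a stratum, then $\lambda_I\ge1/d_1'$, where $d_1'$ is the least degree of $T'$.
\end{enumerate}
Suppose further that $p\in U_I\cap X^\circ$ has an irreducible stabilizer $T$ with $Z_T\subsetneq Z_I$.
\begin{enumerate}\setcounter{enumi}{1}
\item Both inequalities in \textup{(1)} are strict.
\item Assume that $df_r$ is conormal to $Z_I$ at $p$.
If $T'=1$ and $d_{r-1}<d_r$, then $\lambda_I\ge2$.
If $T'=A_1^k$ and $d_{r-1}\le d_r-2$, then $\lambda_I\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The complement of $U_I\cap X^\circ$ in $\PP^{d+1-\ell}$ has codimension at least two.
So a general line $c$, or a general line through $p$, lies in $X^\circ$.
The conormal bundle of $Z_I$ gives $\ell-1$ independent maps $\omega:\cO(1)\to N^*_{c/W}$.
If $Z_I$ is not a stratum, one of them is nonzero on $Y_{T'}$.
Otherwise one of them has a nonzero component in $\cE^*_{d_1'}$.
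Lemma~\ref{conormal} gives (1).

Near $p$, take linear coordinates $(y,w)$ on the ball, with $y$ along the fixed ball of $T$.
Then $y$ and the $f_j(w)$ are coordinates on $W$.
Each $\omega(p)$ is a combination of the $df_j$, so its pullback to the ball vanishes at $p$.
This proves (2) if $Z_I$ is not a stratum.
If it is a stratum, its ideal at $p$ is generated by homogeneous $T$-invariant polynomials in $w$ that vanish on the fixed space of $T'$.
Such a polynomial has order at least $d_1'$ along that space.
If it had degree $d_1'$, it would be invariant under a nonzero translation, which is impossible since $T$ is irreducible.
So its component in $\cE^*_{d_1'}$ vanishes at $p$, and (2) follows.

In (3), choose $\omega$ with $\omega=df_r+O(x)$ along $c$.
On $c$ we have $f_j=O(x)$ for all $j$, and $f_r=O(x^2)$.
Hence $|w|=O(|x|^\rho)$ with $\rho=\min(1/d_{r-1},2/d_r)$.
The pullback of $df_r$ has order at least $(d_r-1)\rho\ge1$.
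If $d_{r-1}\le d_r-2$, its component in $\cE_2^*$ has order at least $(d_r-2)\rho\ge1$.
Lemma~\ref{conormal} gives both assertions.
\end{proof}

\begin{lemma}\label{chern}
Suppose that the complement of a finite set in $\PP^k$, $k\ge4$, is a ball quotient with $L=\lambda\,c_1(\cO(1))$, and that all reflections have order two.
Then $b=2(k+1)\lambda$ is a positive integer.
\begin{enumerate}
\item If all stabilizers of rank two have order dividing $24$, then $k+1$ divides $3b^2$.
Thus $\lambda\ge1/2$ for $k=6$, $\lambda\ge1/4$ for $k=7$, and $\lambda\ge1/(k+1)$ in general.
\item If all stabilizers are simply laced Weyl groups and $k\le8$, then $2\lambda\in\ZZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $i<k$, and let $R_i$ be a common multiple of the orders of all stabilizers of rank at most $i$.
Then $R_i\binom{k+1}{i}\lambda^i\in\ZZ$ by \cite[Proposition 3.12]{NM}.
Indeed, $(1-L)^{k+1}$ is the Chern--Schwartz--MacPherson class of the function $x\mapsto1/|\Gamma_x|$.
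Taking $R_1=2$ and $R_2=24$ shows that $b$ and $3kb^2/(k+1)$ are integers.
In (2) take $R_2=12$, $R_3=24$ and $R_4=2880$.
For $k=4,5,6,7,8$, respectively, the numbers
\[
 6b^2/5,\qquad 5b^3/18,\qquad 9b^2/7,\qquad 1575b^4/512,\qquad 28b^3/81
\]
are integers. In each case $k+1$ divides $b$.
\end{proof}

\section{Curves in the strata of finite reflection groups}\label{s:strata}

Let $T$ be a stabilizer of rank $r\le d-1$.
If $r\le d-2$, a \emph{$T$ curve} is a general complete intersection curve $C$ in the normalization of $\pi(Z_T)$; it maps into $X^\circ$.
If $r=d-1$, it is the normalization of $Z_T$.
Let $g$ be the genus of $C$, and let $s$ be the number of its \emph{ends}, the points over cusps.

At finitely many other points $y\in C$, the stabilizer $J_y$ has rank $r+1$.
Put $\epsilon_y=|N_{J_y}(T)/T|$.
We call $y$ a \emph{product point} if $J_y$ is the product of $T$ and a group of rank one.
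Let $\sigma$ be the sum of $1-1/\epsilon_y$ over the product points, so that $\sigma=0$ or $\sigma\ge1/2$.
For $r=d-1$, the Riemann--Hurwitz formula reads
\begin{equation}\label{RH}
 2g-2+s+\sum_y(1-1/\epsilon_y)=2t .
\end{equation}

\subsection{Ends}

We use curves with ends only for the following groups.
\[
\begin{array}{c|l|r|l}
T&d_1,\dots,d_r&N_T&b_1,\dots,b_d\\\hline
D_5&2,4,5,6,8&20&1,1,1,1,2,2\\
E_6&2,5,6,8,9,12&36&1,1,1,2,2,2,3\\
E_7&2,6,8,10,12,14,18&63&1,1,2,2,2,3,3,4\\
E_8&2,8,12,14,18,20,24,30&120&1,2,2,3,3,4,4,5,6\\
G_{33}&4,6,10,12,18&45&1,1,3,3,4,6\\
G_{34}&6,12,18,24,30,42&126&1,3,4,6,7,9,12
\end{array}
\]

\begin{lemma}\label{cusp}
Let $T$ be a stabilizer of rank $d-1$ in this table.
If $T=D_5$ or $E_6$, assume that all stabilizers are simply laced Weyl groups.
At each end of $C$, the variety $X_\mu$ is smooth and has coordinates $q^{b_i}\theta_i$, $1\le i\le d$.
Here $q$ is the parameter of the cusp and is a coordinate on $C$, and the $\theta_i$ are holomorphic functions of $f_1,\dots,f_r$.
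\end{lemma}
\begin{proof}
Let $P$ be the stabilizer of the cusp, and let $F_P\supset T$ be its linear part, acting on $\CC^{d-1}$.
We use \cite[Lemma 2.16]{NM}, which is stated for arbitrary nonuniform lattices.
It says that $P$ is generated by reflections, and that $F_P$ is reducible if the germ is a cone over a product of projective spaces.
Since $T$ is irreducible, the cusp is a smooth point.

We claim that $F_P=T$.
The groups $E_7,E_8,G_{33},G_{34}$ are maximal among reflection groups of their rank.
In the other two cases, $F_P$ is generated by the images of reflections of order two, and this set of images is closed under conjugation.
So every reflection of $F_P$ is such an image.
Reflections of $P$ whose roots are independent in $\CC^{d-1}$ fix a common point of the ball.
Hence $F_P$ contains neither $G(3,3,3)$ nor a dihedral reflection group of order greater than $6$.
By the classification it is a simply laced Weyl group, and so it equals $T$.

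The germ at the cusp is that of a graded ring of $T$-invariant theta functions, and $T$ acts trivially on $q$.
This ring is a Veronese subring of a polynomial ring with generators of degrees $b_i$; see \cite{Looijenga}, \cite[Theorem 2.7 and Section 4]{Rains}, and \cite[Appendices A and C.1]{NM}.
Any $d-1$ of the $b_i$ are coprime, so a proper Veronese subring would be singular at the vertex.
\end{proof}

For these curves we have $2t\in\ZZ$ if $T$ is a Weyl group, and $6t\in\ZZ$ if $T=G_{33}$ or $G_{34}$.
Indeed, all inertia groups act trivially on the line bundle $\cE_2$, respectively $\cE_6$, which therefore descends to $C$.

\subsection{The differential of the quotient map}

Formula~\eqref{det} below is the determinant formula of \cite[Proposition 3.1]{NM}.
For a reflection group $J$, let $D_J^{(k)}$ be the sum of its $k$ largest degrees.
Let $b^{(k)}$ be the sum of the $k$ largest $b_i$.

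\begin{proposition}\label{formula}
Let $C$ be a $T$ curve, with $T$ as in Lemma~\ref{cusp} if $r=d-1$.
Let $\sum'$ denote the sum over the points $y$ that are not product points. Then
\begin{equation}\label{det}
 a=-(N+N_T)t+{\sum_y}'\frac{N_{J_y}-N_T}{\epsilon_y}+s\sum_ib_i+\sigma .
\end{equation}
If $k=r$ or $d_{r-k}<d_{r-k+1}$, the differentials $df_{r-k+1},\dots,df_r$ define a quotient $\cQ_k$ of $f^*T_W$ of rank $k$, whose degree is at most
\begin{equation}\label{hk}
 h_k=-D_T^{(k)}t+{\sum_y}'\frac{D^{(k)}_{J_y}-D_T^{(k)}}{\epsilon_y}+s\,b^{(k)} .
\end{equation}
We have $h_k\ge ke$ if $\ell\le1$, and $h_k\ge\max(-k,\,k-2\ell+2)\,e$ if $\ell\ge2$.
If $k\le2$ and $h_k<0$, then $\ell>k$ and $df_r$ is conormal to $Z_I$ along $C$.
\end{proposition}
\begin{proof}
Consider the differential of $\BB^d/T\to X^\circ$ along $C$, using logarithmic tangent vectors at the ends.
Its source has degree $-(d-r+1+D_T)t=-(N+N_T)t$.
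It is invertible away from the points $y$ and the ends.
At $y$, let $u$ be a linear coordinate on the line fixed by $T$ in the reflection representation of $J_y$.
By homogeneity, the Jacobian matrix of the basic invariants $F_i$ of $J_y$ with respect to $u,f_1,\dots,f_r$ is, along this line,
\[
 \operatorname{diag}(u^{\deg F_i})\,A\,\operatorname{diag}(u^{-1},u^{-d_1},\dots,u^{-d_r})
\]
with $A$ constant and invertible.
At an end the matrix is $\operatorname{diag}(q^{b_i})A$.
At a product point the $f_j$ are part of a system of coordinates on $W$.
Since $u^{\epsilon_y}$ is a coordinate on $C$, the determinant gives~\eqref{det}, and the $k\times k$ minors of the inverse give~\eqref{hk}.

The lower bounds follow from~\eqref{minor}.
If $k\le2$ and $h_k<0$, then~\eqref{minor} forces $k'=0$.
\end{proof}

We shall need to know when a locus $Z_I$ can be a stratum.

\begin{lemma}\label{smooth}
In Lemma~\ref{lines}, suppose that $Z_I$ is the stratum of $T'$.
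\begin{enumerate}
\item If $J\supset T'$ is a stabilizer of rank $\ell$, then $|N_J(T')/T'|$ is a degree of $J$.
In particular, $T'\subset J$ is none of
\[
 A_1\subset A_2,\quad A_2\subset A_3,\quad A_1^2\subset A_2A_1,\quad
 A_3\subset A_4,\quad A_2A_1\subset A_4,\quad A_1^3\subset A_2A_1^2 .
\]
\item On a general line $\beta_I$ we have
\begin{equation}\label{normaldeg}
 D_{T'}\lambda_I=\ell-1+\sum_y\Bigl(\frac{D_{J_y}-D_{T'}}{\epsilon_y}-1\Bigr).
\end{equation}
All terms of the sum are nonnegative, and those of product points are zero.
If the largest degree of $T'$ is simple, then also $h_1\ge-1$ on this line.
\end{enumerate}
\end{lemma}
\begin{proof}
Transversely to $Z_J$, the stratum $Z_{T'}$ is parametrized by the restrictions $c_iu^{\deg F_i}$, and $u^{\epsilon}$ is a coordinate on its normalization, where $\epsilon=|N_J(T')/T'|$.
Since $Z_I$ is smooth, (1) follows; the listed inclusions have $\epsilon=1$.
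The proof of Proposition~\ref{formula} applies to a general line.
The terms in~\eqref{normaldeg} are the orders of the determinant of $\bigoplus\cE_k\to N_{Z_I/W}$.
\end{proof}

\subsection{Irreducible stabilizers of large rank}

An irreducible stabilizer is \emph{maximal} if no irreducible stabilizer properly contains it.
If it is not maximal, it lies in an irreducible stabilizer of rank one higher: add a root that is neither in the span of its roots nor orthogonal to them, and take the parabolic closure.
The first part of the next statement follows \cite[Lemma 2.13 and Proposition 2.14]{NM}.

\begin{proposition}\label{maximal}
Let $T$ be maximal of rank $r\le d-2$.
Then $r\le2$, all degrees of $T$ are equal to some $k$, and $W\ne\PP^d$.
Moreover $Z_T=\PP^{d-r}$, and $kL$ restricts to the hyperplane class.
Every other irreducible factor of a stabilizer containing $T$ lies in an irreducible stabilizer of rank at least $3$.

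There is an irreducible stabilizer of rank $d-1$.
Every irreducible stabilizer of rank between $3$ and $d-1$ is a parabolic subgroup of one of rank $d-1$.
\end{proposition}
\begin{proof}
On a $T$ curve all points $y$ are product points, so $f^*T_W$ maps onto $\bigoplus\cE_k$.
The $\cE_k$ are semistable of negative degree, so this map kills $F$.
Hence $\ell-1\ge r$.
The curve is general, so $Z_T\subset Z_I$, and therefore $Z_T=Z_I$ and $M^{\oplus r}\simeq\bigoplus\cE_k$.
Thus all degrees equal some $k$, which for an irreducible group forces $r\le2$.

The set $Z_I\setminus X^\circ$ has codimension at least two in $Z_I$, so $M\equiv-kL$ on $Z_I$.
Suppose that $I\cup\{j\}$ is short for some $j\notin I$.
Move the $j$th point in a general configuration of $Z_I$.
On the resulting curve, $\deg M$ is the number of long pairs containing $j$, since each of them requires one elementary transformation of the constant family away from the points of $I$.
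This contradicts $M\equiv-kL$.
So $I$ is a maximal short set, $Z_I=\PP^{d-r}$, and $M=\cO(-1)$.
As $\ell\ge2$, we have $W\ne\PP^d$.

Let $T\times T_2$ be a stabilizer with $T_2$ irreducible of rank at most $2$.
Its stratum has dimension at least two.
If $T_2$ is not enlarged at any point of a $T\times T_2$ curve, the same argument gives a short set that properly contains $I$.
This is impossible, so $T_2$ can be enlarged until its rank is at least $3$.

There are reflections in $\Gamma$, since otherwise $K_W=NL$ would be nef.
In the same way, $K_{Z_T}$ is not nef, so some stabilizer properly contains $T$.
Hence there is always an irreducible stabilizer of rank at least $3$.
By the first part, it can be enlarged as long as its rank is at most $d-2$.
\end{proof}

An irreducible reflection group of rank $d-1\ge5$ is $A_{d-1}$, an imprimitive group $G(m,p,d-1)$, or one of $G_{33},G_{34},E_6,E_7,E_8$.
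We exclude all of them.

\section{Imprimitive groups and groups of type $A$}\label{s:classical}

In this section $r=d-2\ge4$. Thus $N=r+3$, $n=r+5$, and $T$ curves have no ends.

\begin{proposition}\label{imprimitive}
Let $T=G(m,p,r)$ be a stabilizer, with $m\ge2$ and $T\ne D_4$.
Then $T$ lies in a stabilizer of rank $d-1$ of type $G_{33}$, $G_{34}$, $E_6$, $E_7$ or $E_8$.
In particular, $(m,p)=(2,2)$ or $(3,3)$.
\end{proposition}
\begin{proof}
Suppose not. Then $J_y=G(m,p,r+1)$ at each point $y$ of a $T$ curve that is not a product point.
Let $z$ be the number of these points divided by $m$.
The group $T$ has a unique system of imprimitivity \cite[Chapter 2]{LT}.
So its normalizer preserves the line spanned by each of the invariants
\[
 \phi_j=e_j(w_1^m,\dots,w_r^m)\quad(1\le j<r),\qquad P=(w_1\cdots w_r)^{m/p},
\]
where $e_j$ is the elementary symmetric polynomial. The invariants of $J_y$ are
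\[
 u^m+\phi_1,\qquad \phi_j+u^m\phi_{j-1}\quad(1<j<r),\qquad P^p+u^m\phi_{r-1},\qquad u^{m/p}P .
\]
Put $q_j=m(z-jt)$ and $q_P=\frac mp(z-rt)$.
Differentiating these invariants along the $u$-axis gives the following facts.
\begin{enumerate}
\item[(a)] The form $dP$ maps $f^*T_W$ to a line bundle of degree $q_P$.
If $p>1$, then $d\phi_{r-1}$ maps it to one of degree $q_{r-1}$.
\item[(b)] The form $d\phi_j$ maps the common kernel of $dP,d\phi_{r-1},\dots,d\phi_{j+1}$ to a line bundle of degree $q_j$.
\item[(c)] Write a regular covector that kills $T_{Z_T}$ in terms of $d\phi_1,\dots,d\phi_{r-1},dP$.
Its first nonzero coefficient is divisible by $u^m$, or by $u^{m/p}$ if it is that of $dP$.
If $p>1$, the coefficient of $dP$ is always divisible by $u^{m/p}$.
\end{enumerate}
Formula~\eqref{det} becomes
\begin{equation}\label{mono}
 a=\kappa q_P+ct+\sigma,\qquad \kappa=rp+1-\frac pm,\qquad c=\frac{mr(r+1)}2-r-3\ge13 .
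\end{equation}

\emph{The case $\ell\le1$.}
Here $q_P\ge e$, so $ct\le(r+3-\kappa)e+2\delta$.
If $\ell=0$ or $p\ge2$, the right side is at most $7t$.
If $p=1$, it is at most $\frac52(e+\delta)$, which is less than $13t$ unless $W=\PP^d$, by Lemma~\ref{coordinate}.
We return to projective space at the end.

\emph{The case $\ell\ge2$.}
The curve is general, so $Z_T\subset Z_I$.
Apply (c) to the maps $\omega:M^{-1}\to f^*\Omega_W$ given by the conormal bundle of $Z_I$.
A nonzero coefficient with the stated divisibility gives $q_j\le-e$, respectively $q_P\le-e$.
On the other hand, (a) gives $q_P\ge-e$, and $q_{r-1}\ge-e$ if $p>1$.
Note that $q_{j-1}=q_j+mt$ and $q_{r-1}=pq_P+mt$.
Also $\lambda_I>1/m$ by Lemma~\ref{lines}(2) whenever $\ell\le3$.

Let $p=1$. Then every $\omega$ is a multiple of $dP$, so $\ell=2$ and $q_P=-e$.
By (b), $q_{r-1}\ge e$, that is, $e\le mt/2$.
From~\eqref{seven} and~\eqref{mono},
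\[
 ct\le(2r+2-1/m)e+2\delta<7t+(2r+2-8/m)e\le(rm+m+3)t .
\]
This is impossible, since $c-(rm+m+3)=m(r+1)(r-2)/2-r-6\ge0$.

Let $p\ge2$. Then every $\omega$ is a combination of $d\phi_{r-1}$ and $dP$, so $\ell\le3$.
At least one of $q_{r-1},q_P$ is negative, so $q_P<0$ and $dP$ kills $F$.
If $\ell=2$, it follows that $\omega$ is a multiple of $dP$, that $q_P=-e$, and that $q_{r-1}\ge e$.
Thus $e\le mt/(p+1)$, and
\[
 ct\le(r+1+\kappa)e+2\delta<(rm+2m/3+7)t .
\]
This fails for $r\ge5$, and for $r=4$ and $m\ge3$.

If $\ell=3$, then $q_{r-1}=q_P=-e$, so $e=mt/(p-1)$.
By (b), $q_{r-2}\ge e$, so $p\ge3$. Now
\[
 ct\le(r-1+\kappa)e+2\delta=\frac{rm(p+1)-p}{p-1}\,t+2\delta .
\]
The right side is at most $(2rm+11/2)t$, which is less than $ct$ for $r\ge5$.
For $r=4$, the bound $2\delta\le7(t-e/m)$ gives $m(6p-14)\le13p-21$, so $m=p=3$.
Then $e=3t/2$ and $2\delta\ge t/2$, whence $\lambda_I<2/3$.
By Lemma~\ref{lines}, $Z_I$ is a stratum and $T'\ne A_1^2$, so $T'=A_2$.
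This group lies in a parabolic subgroup $G(3,3,3)$ of $T$, whose stratum meets a general line of $U_I$ and contributes $4/3$ to~\eqref{normaldeg}.
Hence $5\lambda_I\ge2+4/3$, a contradiction.

\emph{Projective space.}
It remains to treat $p=1$ and $W=\PP^d$, where the degree $\lambda$ of $L$ on a line satisfies $c\lambda\le5/2$.
By Proposition~\ref{maximal} and the cases already proved, a reflection of order at least $3$ occurs only as a diagonal reflection in factors $G(m',1,k)$.

Let $m\ge3$, and let $D$ be the stratum of a reflection of order $m$ in $T$.
Each local branch of $D$ is a hypersurface $P=0$, so the normalization of $D\cap X^\circ$ is smooth and immersed.
By the theorem of Fulton and Hansen \cite{FH}, an immersion of an irreducible projective variety of dimension $d-2$ into $\PP^{d-1}$ is an embedding.
So a general hyperplane section of $D$ is a smooth hypersurface, and $\cO(1)$ generates its Picard group.
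The line bundle $\cE_m$ descends to it.
Hence $m\lambda\in\ZZ$ and $c\lambda\ge c/m>5/2$.

Finally let $m=2$. Now all stabilizers of rank two are $A_1^2$, $A_2$ or $B_2$.
Lemma~\ref{chern}(1) gives $c\lambda=(r^2-3)\lambda>5/2$.
\end{proof}

\begin{proposition}\label{typeA}
Some irreducible stabilizer of rank $d-1$ is not of type $A$.
\end{proposition}
\begin{proof}
Otherwise there is an $A_r$ curve on which $J_y=A_{r+1}$ at all points $y$ that are not product points.
Let $z$ be the number of these points, and put $q_k=z-kt$. Then $h_1=q_{r+1}$ and
\[
 a=(r+1)h_1+ct+\sigma,\qquad c=(r^2+r-4)/2\ge8 .
\]
If $\ell\le1$, then $ct\le2e+2\delta$.
This contradicts Lemma~\ref{coordinate} if $W\ne\PP^d$, and Lemma~\ref{chern}(1) if $W=\PP^d$.

Let $\ell\ge2$. The invariants of $A_{r+1}$ are the coefficients of
\[
 (x+(r+1)u)\Bigl((x-u)^{r+1}+\sum_{k=2}^{r+1}f_{k-1}(x-u)^{r+1-k}\Bigr).
\]
In the basis of powers of $x-u$, the differential along the $u$-axis is bidiagonal, with nonzero multiples of $u$ on the diagonal and ones next to it.
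So the analogues of (b) and (c) above hold, with divisibility by $u$.
As in the case $p=1$, we obtain $\ell=2$ and $h_1=-e$, and $df_r$ is conormal to $Z_I$.
By Lemma~\ref{smooth}(1), $Z_I$ is not a stratum, so $\lambda_I\ge2$ by Lemma~\ref{lines}(3).
Therefore
\[
 ct\le2(r+1)e+2\delta\le\max(r+1,7)\,t<ct .\qedhere
\]
\end{proof}

\section{The groups $G_{33}$ and $G_{34}$}\label{s:eisenstein}

If $W=\PP^d$, Propositions~\ref{maximal} and~\ref{imprimitive} show that Lemma~\ref{chern}(1) applies.
Together with Lemma~\ref{coordinate}, it gives, for $\ell=1$, the bounds $\lambda_I\ge2/7$ if $d=6$ and $\lambda_I\ge1/4$ if $d=7$.
For a group $T$ of rank $d-1$, the case $\ell=d$ means that $C=Z_I$, $e=1$ and $a=3-d$.
For $2\le\ell<d$, Lemma~\ref{lines} applies at a general point $p$ of $C$.

\begin{proposition}\label{g34}
If $n=10$, there is no stabilizer $G_{34}$.
\end{proposition}
\begin{proof}
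On a $G_{34}$ curve all points $y$ are product points, and
\[
 2g-2+s+\sigma=2t,\qquad h_1=-42t+12s,\qquad a=\tfrac72h_1+13t+\sigma=-132t+41s+2-2g .
\]
Since $n$ is even, $a$ is even. As $6t\in\ZZ$, it follows that $s$ is even.
If $\ell=7$, then $a=-4$ and $h_1\ge-1$, which is impossible.
Every nontrivial proper parabolic subgroup of $G_{34}$ has an invariant of degree at most $4$.
So $e+\delta\le4t$ in all other cases, and hence $a\le32t$ and $h_1\ge-4t$.
Thus $19t/6\le s\le2t+2-2g-\sigma$, and $g=0$.
If $s=2$, then $t\le1/2$ and $a=84-132t>32t$.
Otherwise $s=4$, $t=1$ and $a=34>32t$, since $t=7/6$ would give $\sigma=1/3$.
\end{proof}

\begin{lemma}\label{g33-lines}
Let $n=9$ and let $C$ be a $G_{33}$ curve.
Then $\lambda_I>1$ if $2\le\ell\le4$, and $\lambda_I\ge5/6$ if $\ell=5$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lines}(2), we may assume that $Z_I$ is the stratum of a parabolic subgroup $T'\subset G_{33}$.
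The possible types are
\[
 A_1,\ A_1^2,\ A_2,\ A_1^3,\ A_2A_1,\ A_3,\ G(3,3,3),\ A_3A_1,\ A_4,\ D_4,\ G(3,3,4),
\]
and each forms one conjugacy class.
For $A_3A_1$, $A_4$ and $G(3,3,4)$, the normalizer quotient has order $2$, which is not a degree of $G_{33}$.
So Lemma~\ref{smooth}(1) leaves $A_1^3$, $G(3,3,3)$ and $D_4$.
We apply Lemma~\ref{smooth}(2) to these.

The group $A_1^3$ lies in $D_4$, which contributes $4$ to~\eqref{normaldeg}. So $\lambda_I\ge7/6$.

For $G(3,3,3)$, let the line have $R$ points with stabilizer $G(3,3,4)$.
Then $12\lambda_I=3+7R/3$ and $-6\lambda_I+R\ge-1$, which is impossible.

For $D_4$, let the line have $R$ points with stabilizer $G_{33}$ and $R'$ with stabilizer $D_5$. Then
\[
 16\lambda_I=4+\tfrac{14}3R+\tfrac72R',\qquad -6\lambda_I+2R+R'\ge-1 .
\]
These give $R\ge2$, and hence $\lambda_I\ge5/6$.
\end{proof}

\begin{proposition}\label{g33}
If $n=9$, there is no stabilizer $G_{33}$.
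\end{proposition}
\begin{proof}
Let $6z$ be the number of points with stabilizer $G_{34}$ on a $G_{33}$ curve. They have $\epsilon_y=6$, and
\begin{gather*}
 2g-2+s+5z+\sigma=2t,\qquad a=-52t+18s+81z+\sigma,\\
 h_1=-18t+6s+24z,\qquad h_3=-40t+13s+56z .
\end{gather*}
Since $a>3h_1$, we have $\ell\ne6$.
Put $k=z+\sigma+2g$. Then $a+k=-48t+16s+72z+4-2g$, so $k$ is an integer.
Moreover $h_1=12-6t-6k$.
By Lemma~\ref{g33-lines}, $e\le6t/5$ if $\ell\ge2$, so always $h_1\ge-6t/5$.
This leaves two cases.
\begin{itemize}
\item $k=0$, $t=s/2-1\le5/2$, and $a=36-16t$.
\item $k=1$, $z\in\{0,\frac16,\frac13,\frac12\}$, $t=(s-1)/2+2z\le5/4$, and $a=27-8s-24z$.
\end{itemize}

The solutions $(t,a)$ with $a>7t$ are
\[
 (\tfrac12,28),\ (1,20),\ (\tfrac32,12),\ (\tfrac12,11),\ (\tfrac13,15),\ (\tfrac16,19),\ (\tfrac23,11),\ (\tfrac12,15).
\]
By~\eqref{seven} and Lemma~\ref{g33-lines}, they require $\ell=1$.
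Then $a=7e+2\delta$ with integers $e\ge1$ and $\delta\ge0$, and $e+\delta\le7t/2$.
None of the eight pairs admits such integers.

The remaining solutions are the following.
\[
\begin{array}{c|rrrrrr}
t&2&5/2&1&5/6&7/6&1\\\hline
a&4&-4&3&7&3&7\\
h_1&0&-3&0&1&-1&0\\
h_3&-2&-9&-1&2&-2&1
\end{array}
\]
If $\ell=0$, then $h_3\ge0$, and $a$ is even or at least $9$, because the nine $m_i$ have the same parity.
If $\ell=1$, then $h_3\ge3$.
So $\ell\ge2$, and $e\equiv a\pmod2$.
Since $e\le6t/5$, we have $e=2$ in the first two columns and $e=1$ in the others.
The second column violates $h_1\ge-e$.
If $\ell=5$, then $2\delta=a+e$, and every other column violates $t\ge5e/6+2\delta/7$.
If $\ell\le4$, then $t>e+2\delta/7$, which leaves only $t=7/6$ with $\delta=0$ and $\ell=3$.
This violates $h_3\ge-e$.
\end{proof}

Proposition~\ref{imprimitive} now excludes $G(3,3,d-2)$.
Hence every irreducible stabilizer of rank at least $3$ is a simply laced Weyl group.

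\section{The Weyl groups of types $D$ and $E$}\label{s:weyl}

\subsection{Improved bounds for degrees}

In this subsection $6\le d\le8$.

\begin{lemma}\label{real}
All stabilizers are simply laced Weyl groups.
Let $c\subset X^\circ$ be a complete curve whose generic stabilizer has exactly $k\ge1$ irreducible factors of some type.
Then $2kL\cdot c\in\ZZ$.
\end{lemma}
\begin{proof}
Let $T$ be maximal of rank $r\le2$.
By Proposition~\ref{maximal}, $Z_T\cap X^\circ$ is the complement of a finite set in $\PP^{d-r}$.
It is normal, hence equal to the quotient of the fixed ball by the normalizer of $T$.
The stabilizers of this quotient are simply laced Weyl groups, again by Proposition~\ref{maximal}.
Lemma~\ref{chern}(2) shows that all degrees of $T$ equal $2$, so $T=A_1$.
This proves the first assertion.

For the second, pass to the cover of $c$ of degree $k$ that parametrizes the factors of the given type.
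The quadratic invariant of the chosen factor defines a line bundle of degree $-2kL\cdot c$.
The inertia groups preserve this invariant, so the bundle descends to the cover.
\end{proof}

\begin{lemma}\label{half}
We have $L\cdot\gamma_j\ge1/2$.
For $|I|=1$ we have $\lambda_I\ge1$, unless $W=\PP^d$ and $\lambda_I=1/2$.
\end{lemma}
\begin{proof}
Let $p$ be a general point of a stratum of type $A_3$. This stratum has dimension at least three.

Suppose first that some set $K\not\ni j$ of labels coincides at $p$ and has $\mu(K)+\mu_j\ge1$.
Then $|K|\ge2$ and $\dim Z_K\ge3$.
The complement $K'$ of $K\cup\{j\}$ has at least four elements and $\mu(K')\le1$.
So $\beta_K$ exists, and $\lambda_K\ge1/2$ by Lemma~\ref{lines}(1).
If $K'$ is short, then $\gamma_j\equiv\beta_K+\beta_{K'}$.
Otherwise $\gamma_j\equiv\beta_K-\beta_{K\cup\{j\}}$, and $\pi$ contracts the last curve.
In both cases $L\cdot\gamma_j\ge\lambda_K$.

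If there is no such $K$, moving the $j$th point of $p$ gives a curve $\gamma_j$ in the stable locus of $X_\mu$, with trivial normal bundle.
It avoids the cusps because $p$ is general.
If its generic stabilizer is nontrivial, it is a parabolic subgroup of $A_3$.
Then $4L\cdot\gamma_j\in\ZZ$ by Lemma~\ref{real}, and Lemma~\ref{coordinate} gives the bound.
If its generic stabilizer is trivial, choose a nonzero conormal section whose value at $p$ is a combination of the differentials of the invariants of degrees $3$ and $4$.
Along the curve $|w|=O(|x|^{1/4})$, so this section has order at least $1/2$, and Lemma~\ref{conormal} applies.

The last assertion follows from $\beta_I\equiv\beta_{I\cup\{j\}}+\gamma_j$ and Lemma~\ref{lines}(1) if $W\ne\PP^d$, and from Lemma~\ref{chern}(2) otherwise.
\end{proof}

Thus $t\ge e\lambda_I+\delta/2$ for every curve.

\begin{lemma}\label{weyl-lines}
Let $T\in\{D_5,E_6,E_7\}$ have rank $d-1$, and let $C$ be a $T$ curve with $\ell\ge2$.
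If $T=D_5$, assume that $C$ has a point with stabilizer $E_6$.
Then $\lambda_I\ge1/2$, and $\lambda_I>1$ if $\ell\le3$.
If $df_r$ is conormal to $Z_I$, then $\lambda_I$ is at least the following number.
\[
\begin{array}{c|ccccc}
\ell&2&3&4&5&\ge6\\\hline
D_5,\ E_6&2&3/2&5/4&3/4&1/2\\
E_7&2&3/2&1&5/8&1/2
\end{array}
\]
\end{lemma}
\begin{proof}
If $\ell=d$, then $\lambda_I=t\ge1/2$. Otherwise $\lambda_I>1/2$ by Lemma~\ref{lines}(2).
Every parabolic subgroup of rank at most $3$ in $E_6$, or of rank at most $2$ in $E_7$, occurs in one of the inclusions of Lemma~\ref{smooth}(1).
So $Z_I$ is not a stratum if $\ell\le3$, or if $\ell=4$ and $T\ne E_7$.
In these cases $\lambda_I>1$.
If $T'=1$, Lemma~\ref{lines}(3) gives $\lambda_I\ge2$.
If $T'\ne1$, it has rank at most $\ell-2$, and Lemma~\ref{real} gives the entries $3/2$ and $5/4$.

For the remaining entries we may assume that $Z_I$ is a stratum.
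If $T'$ has rank $3$, then either $T'=A_1^3$ and Lemma~\ref{lines}(3) applies, or $2\lambda_I\in\ZZ$.
If $T'$ has rank $4$, then $2k\lambda_I\in\ZZ$ for some $k\le4$.
We can take $k\le2$ unless $T'=A_1^4$, which is not parabolic in $D_5$ or $E_6$.
\end{proof}

\subsection{The four remaining groups}

\begin{proposition}\label{e678}
No stabilizer of rank $d-1$ is of type $E_6$, $E_7$ or $E_8$.
\end{proposition}
\begin{proof}
\emph{Type $E_8$, with $n=12$.}
Here $h_1=-30t+6s$ and $2g-2+s+\sigma=2t$.
If $\ell\ge2$, then $e\le2t$, by Lemma~\ref{lines}(1) or, for $\ell=d$, because $2t\in\ZZ$.
So $h_1\ge-2t$, which forces $t=1/2$, $s=3$ and $\sigma=0$.
Then $a=-130t+30s=25$. But $a$ is even, since $n$ is even.

\emph{Type $E_7$, with $n=11$.}
Let $2z$ be the number of points with stabilizer $E_8$. Then
\[
 2g-2+s+z+\sigma=2t,\qquad h_1=-18t+4s+12z,\qquad a=\tfrac92h_1+9t+3z+\sigma .
\]
Hence
\[
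 9\lambda_Ie+\tfrac52\delta+3z+\sigma\le(11-2\ell)e-\tfrac92h_1 .
\]
This excludes $\ell=0$.
For $\ell\ge2$ it gives $9\lambda_I\le11-2\ell$ if $h_1\ge0$, and $9\lambda_I\le31/2-2\ell$ if $h_1<0$.
Both contradict Lemma~\ref{weyl-lines}.
For $\ell=1$, Lemma~\ref{half} forces equality throughout, so $z=\sigma=0$ and $h_1=e=2t$.
Then $s=5t$ and $3t=2-2g$, contrary to $2t\in\ZZ_{>0}$.

\emph{Type $E_6$, with $n=10$.}
Let $2z$ be the number of points with stabilizer $E_7$. Then
\[
 2g-2+s+z+\sigma=2t,\qquad h_2=-21t+5s+11z,\qquad 5a=12h_2+32t+3z+5\sigma .
\]
Hence
\[
 32\lambda_Ie+6\delta+3z+5\sigma\le(50-10\ell)e-12h_2 .
\]
This excludes $\ell=0$, and by Lemma~\ref{weyl-lines} it excludes $\ell\ge2$ with $h_2\ge0$.
If $h_2<0$, then $\ell\ge3$ and $32\lambda_I\le74-10\ell$.
By Lemma~\ref{weyl-lines}, this is possible only with $\ell=5$ and equality throughout.
If $\ell=1$, then $h_2\ge2e$, and again equality holds throughout, with $\lambda_I=1/2$.
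In both cases $\delta=z=\sigma=0$, so $a=24(1-g)-20t$.
But $a=0$ in the first case and $a=16t$ in the second.
Thus $t=6/5$ or $t=2/3$, contrary to $2t\in\ZZ$.
\end{proof}

\begin{proposition}\label{d5}
If $n=9$, there is no stabilizer $D_5$.
\end{proposition}
\begin{proof}
On a $D_5$ curve, let $R$ and $2z$ be the numbers of points with stabilizer $E_6$ and $D_6$.
These have $\epsilon_y=1$ and $\epsilon_y=2$, respectively. Then
\[
 2g-2+s+z+\sigma=2t,\qquad h_1=-8t+4R+2z+2s,\qquad a=4h_1+5t+2z+\sigma ,
\]
and hence
\begin{equation}\label{d5ineq}
 5\lambda_Ie+\delta/2\le(9-2\ell)e-4h_1 .
\end{equation}
This excludes $\ell=0$ and $\ell=6$.

\emph{The case $2\le\ell\le5$.}
By~\eqref{d5ineq}, $5\lambda_I\le9-2\ell$ if $h_1\ge0$, and $5\lambda_I\le13-2\ell$ if $h_1<0$.
For $R>0$ this contradicts Lemma~\ref{weyl-lines}.
Let $R=0$, so that $h_1=4(1-g)-4t-2\sigma$.
The class $14L=2K_W+B$ is integral.
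If $Z_I$ is a stratum, Lemma~\ref{real} therefore gives $2\lambda_I\in\ZZ$.
So $\lambda_I\ge1$ by Lemma~\ref{lines}(2), with strict inequality for $\ell=2$ by Lemma~\ref{smooth}(1).
Now $h_1\ge-e\ge-t$ forces $t=e=1$, $g=\delta=0$, $\sigma\in\{0,1/2\}$ and $\ell\ge3$.
Then $a=5-7\sigma+2z$ is an integer, so $\sigma=0$ and $a\ge5$.
This contradicts $a=9-2\ell$.

\emph{The case $\ell=1$.}
Here $\lambda_I\le3/5$, so $W=\PP^6$ and the curve has degree $e=2t$. Hence
\begin{equation}\label{p6}
 0\le4(h_1-e)=t-2z-\sigma .
\end{equation}
If $R=0$, then $h_1\le4-4t$ gives $t=1/2$.
Since $h_1-e$ is an integer, we get $z=0$ and $\sigma=1/2$, and then $s$ is not an integer.

For $R>0$ we use the dual curve, as in \cite[Appendix B]{NM}.
By the Euler sequence, $\cQ_1$ defines a map $\varphi$ from $C$ to the dual projective space, of degree at most $h_1-e$.
Near a point with stabilizer $E_6$, identify $W$ with the base of the deformation
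\[
 \xi^3+\eta^4+F_2\xi\eta^2+F_5\xi\eta+F_6\eta^2+F_8\xi+F_9\eta+F_{12}
\]
by Brieskorn's theorem \cite{Brieskorn}.
The curve $C$ is the family
\[
 (\xi-u\zeta)^2(\xi+2u\zeta)+\zeta^4,\qquad \zeta=\eta-u^3/2,
\]
on which $F_k$ is a multiple of $u^k$.
The covector $df_5$, of degree $8$, defines the tangent cone of the discriminant.
It is therefore proportional to evaluation at the singular point $(0,u^3/2)$, namely
\[
 dF_{12}+\tfrac12u^3\,dF_9+\tfrac14u^6\,dF_6 .
\]
Both the point and this covector are constant modulo $u^2$, so $d\varphi$ vanishes at $u=0$.
If $\varphi$ were constant, $u^3/2$ would be the restriction of a ratio of partial derivatives of a linear function, hence a power series in the $F_k$.
This is impossible, since $3$ is not a sum of degrees of $E_6$.
The Riemann--Hurwitz formula for a general projection of $\varphi$ to $\PP^1$ now gives $R\le2(h_1-e)+2g-2$.
Substituting the formulas for $h_1$ and $2g-2$, we obtain $7h_1\ge8e$.
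But~\eqref{p6} gives $8h_1\le9e$, a contradiction.
\end{proof}

\begin{theorem}\label{noBB}
For $n\ge9$, there is no lattice $\Gamma\subset\mathrm{PU}(1,d)$ with $X_\mu\simeq(\BB^d/\Gamma)^{\mathrm{BB}}$.
\end{theorem}
\begin{proof}
By Proposition~\ref{typeA}, there would be an irreducible stabilizer of rank $d-1$ that is not of type $A$.
By Propositions~\ref{g34}, \ref{g33}, \ref{e678} and~\ref{d5}, every such stabilizer is imprimitive and different from $D_5$.
Its parabolic subgroup $G(m,p,d-2)$ contradicts Proposition~\ref{imprimitive}.
\end{proof}

\section{Open subsets and other bounded symmetric domains}\label{s:domains}

We write $[ij]$ for the bracket of two labels.
Recall that an integer vector $b$ with $\sum b_i=2q$ and $0\le b_i\le q$ is the multidegree of a product of brackets.

\begin{lemma}\label{model}
Let $V$ be a normal projective variety, and let $U\subset V$ be open with complement of codimension at least two.
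Suppose that $U$ is isomorphic to an open subset of the stable locus of $X_\mu$.
Let $A$ be a line bundle on $U$, a power of which extends to an ample line bundle on $V$.
Then there are integers $b_i$ with $\sum b_i=2q$ and $0<b_i<q$, such that $V\simeq X_{b/q}$ and $H^0(U,A^k)$ is the space of invariants of multidegree $kb$ for all $k\ge0$.
\end{lemma}
\begin{proof}
Pull $A$ back to the inverse image of $U$ in $(\PP^1)^n$, and extend it to a bundle $\cO(b)$.
The sum of the $b_i$ is even, since $-1\in\mathrm{SL}(2,\CC)$ acts trivially.
The ring $\bigoplus H^0(U,A^k)$ is finitely generated.
After twisting by a multiple of the invariant divisors in the complement, we may assume that its generators extend to $(\PP^1)^n$.
It is then the ring of invariants of $\cO(b)$.
Its Proj is $V$, which has dimension $n-3$, so $0<b_i<q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-ball}]
Suppose that $\BB^d/\Gamma$ is open in $X_\mu$.
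Remove its finitely many nonstable points and apply Lemma~\ref{model} to $V=(\BB^d/\Gamma)^{\mathrm{BB}}$.
The result contradicts Theorem~\ref{noBB} for the weights $b/q$.
\end{proof}

\subsection{Irreducible lattices}

\begin{proposition}\label{irreducible}
Suppose that $X_\mu\simeq(\cD/\Gamma)^{\mathrm{BB}}$ with $\Gamma$ irreducible.
Then $n=9$, $\cD$ is of type IV, and $X_\mu$ is $\PP^6$ or $(\PP^1)^6$.
\end{proposition}
\begin{proof}
As before, $X^\circ=\cD/\Gamma$ is smooth and its complement in $W$ has codimension at least two.
Since $K_W$ is not nef, some $\gamma\ne1$ in $\Gamma$ fixes a divisor.
If $\cD$ were reducible, $\gamma$ would act trivially on some factor, because $d\ge3$.
Its commutators with the elements of $\Gamma$ in the identity component would then be trivial, by irreducibility.
So $\gamma=1$ by Borel density.
Thus $\cD$ is irreducible.
An irreducible domain with a reflection is a ball or of type IV \cite{Meschiari,Pommerening}, and Theorem~\ref{noBB} excludes the ball.

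So $\Gamma\subset\mathrm O(2,d)/\{\pm1\}$.
Let $\cL$ again be the tautological line bundle; sections of $\cL^k$ are forms of weight $k$.
We use the following fact:
\begin{quote}
A nonzero holomorphic automorphic form of weight $k>0$ has $k\ge d/2-1$.
If equality holds, it is killed by the wave operator $\Delta$ of the tube domain.
\end{quote}
For cocompact $\Gamma$, the form generates a unitary lowest weight module, and this is the description of the Wallach set \cite{VR,Wallach}.
Otherwise $\Gamma$ is arithmetic by Margulis's theorem.
The algebra with involution that defines it is split, because a reflection gives an idempotent of rank one.
So $\Gamma$ comes from a rational quadratic form, and the fact is the theorem on singular weights \cite[Section 3]{Borcherds}.

The stabilizers are generated by reflections in negative vectors.
They are therefore finite Coxeter groups and act trivially on the fibers of $\cL^2$.
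Hence $\cL^2$ descends to $X^\circ$.
By Lemma~\ref{model}, we may assume that $\mu=b/q$ and that the forms of weight two are the invariants of multidegree $b$.
There is a nonzero product of brackets of this multidegree.
Thus $d=6$, and $\Delta$ kills all these invariants.

Order the labels so that $b_1\ge\dots\ge b_9$.
If $b_1=q-1$, then all pairs containing $1$ are long, and $X_\mu=\PP^6$.
If $b_2+b_3\ge q$, then all pairs in $\{1,2,3\}$ are long, and $X_\mu=(\PP^1)^6$.
Assume that $b_1\le q-2$ and $b_2+b_3<q$; we derive a contradiction.

We first show that $b_4=1$.
For $j\ge4$, let $x_j$ be the cross ratio of the points $1,2,3,j$.
It is a ratio of two invariants of degree one in each of these four labels.
Suppose that $b_4\ge2$. Then $q\ge b_4+5$.
After subtracting from $b$ the multidegrees that belong to $x_4$ and $x_j$, all entries lie between $0$ and $q-4$, so the result is again the multidegree of a product of brackets.
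Hence there is a form $G\ne0$ of weight two for which $Gx_4$, $Gx_j$ and $Gx_4x_j$ are also forms of weight two.
Applying $\Delta$ shows that $dx_4$ and $dx_j$ are orthogonal for the symbol of $\Delta$.
This holds for $j=4,\dots,9$, although the symbol is nondegenerate.
So $b_4=\dots=b_9=1$.

If $b_1=q-2$, put $I=\{1,4\}$.
Otherwise let $I$ consist of $2$, $3$ and $q-1-b_2-b_3=b_1+5-q\le2$ of the labels $4,\dots,9$.
In both cases $2\le|I|\le4$, $\sum_{i\in I}b_i=q-1$, and all pairs outside $I$ are short.
Hence $\lambda_I=1/2$.
Since $\dim Z_I\ge3$ and the boundary has dimension at most one, a general line $\beta_I$ lies in $X^\circ$.
The proof of Lemma~\ref{conormal}(1) is valid for type IV, where $T_Y\otimes\cL$ is the middle Hodge bundle of a variation of weight two.
As in Lemma~\ref{lines}(1), it follows that $Z_I$ is a stratum.

For $i,i'\in I$, there is a product of brackets of multidegree $b$ that contains $[ii']$ once and contains no other bracket of two labels of $I$.
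To see this, remove $[ii']$ and merge $I$ into one label of degree $q-3$.
So the forms of weight two that vanish on $Z_I$ generate its conormal space at a general point.
Let $w_1,\dots,w_r$ be orthonormal coordinates normal to the fixed locus at a point above it.
The function $w_1^2+\dots+w_r^2$ is invariant under the stabilizer.
Hence some form of weight two has this function as the leading term of its Taylor series.
That form is not killed by $\Delta$, a contradiction.
\end{proof}

\subsection{Reducible lattices}

\begin{lemma}\label{product}
Suppose that $X_\mu$ is smooth, and that it is a nontrivial product or has Picard number one.
Then it is $\PP^d$ or $(\PP^1)^d$.
\end{lemma}
\begin{proof}
Here $X_\mu=W$.
Suppose that $I$ is a maximal short set with $2\le|I|\le n-3$.
On a line in $Z_I$, the bundle $T_W$ is the sum of one copy of $\cO(2)$ and copies of $\cO(\pm1)$.
On a rational curve in a product, however, the tangent bundle has a trivial summand or two summands of degree at least $2$.
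Also, every curve numerically proportional to this line lies in $Z_I$ by Proposition~\ref{git}, so the Picard number is not one.
Hence there is no such $I$.

If some maximal short set has one element, then $W=\PP^d$.
Otherwise all minimal long sets are pairs.
Any two long pairs meet.
No label lies in all of them, since the complement of a label is long.
So there are three labels any two of which form a long pair, and $W=(\PP^1)^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-all}]
Let $\Gamma_0$ be a cocompact Fuchsian group with quotient $\PP^1$.
The lattices $\Gamma_0^d$ and $\Gamma_0^d\rtimes S_d$ act on the polydisk with quotients $(\PP^1)^d$ and $\PP^d$.
So (2) implies (1).

Assume (1). Proposition~\ref{irreducible} treats irreducible lattices and gives the last assertion of the theorem.
If $\Gamma$ is reducible, then $X_\mu=(V_1\times\dots\times V_k)/G$ with $k\ge2$.
Here the $V_i$ are normal projective varieties, and $G$ is a finite group of automorphisms that permutes the factors.
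The smooth locus of $X_\mu$ is simply connected, since $W$ is rational and $\pi$ is small.
By purity of the branch locus, $G$ is generated by elements that fix a divisor.
Such an element either acts on one factor only, or exchanges two factors of dimension one and acts trivially on the others.
If $G$ has more than one orbit on the factors, then $X_\mu$ is a nontrivial product.
It is then smooth, because its singularities are isolated, and Lemma~\ref{product} applies.

If there is one orbit, we can identify all factors with one curve $V$ so that $G=G_0\rtimes S_d$.
The group $G_0$ is generated by elements of the forms $(h,1,\dots,1)$ and $(h,h^{-1},1,\dots,1)$ and their permutations.
Let $H\subset\operatorname{Aut}(V)$ be generated by these $h$.
Then $H^1(V,\CC)^H=H^1(X_\mu,\CC)=0$.
As $d\ge3$, every element of $H$ is the first component of an element of $G_0$ whose second component is trivial.
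So the summands $H^1(V)\otimes H^1(V)$ of $H^2(V^d)$ have no invariants, and the second Betti number of $X_\mu$ is one.
Since $X_\mu$ has only quotient singularities, it is smooth, and Lemma~\ref{product} applies again.
\end{proof}

\end{document}
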